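\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\OO}{\mathbb O}
\newcommand{\X}{\mathbb X}
\newcommand{\I}{\mathbb I}
\newcommand{\bP}{\mathbf P}
\newcommand{\bU}{\mathbf U}
\newcommand{\bz}{\mathbf z}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\sE}{\mathscr E}
\newcommand{\ft}{\mathfrak t}
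\newcommand{\fT}{\mathfrak T}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ii}{\mathbf i}
\newcommand{\rN}{\mathrm N}
\newcommand{\rH}{\mathrm H}
\newcommand{\Mat}{\mathrm M}
\newcommand{\Cl}{\mathrm{Cl}^+}
\newcommand{\x}{\times}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\im}{Im}

\title[Eisenstein series on Shimura curves]{Restriction of Eisenstein series to Shimura curves and Stark-Heegner points}
\author{Claude}
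\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hsieh and Yamana, extending work of Darmon, Pozzi and Vonk, computed the weight derivative of a two-variable family of diagonal restrictions of Hilbert-Eisenstein series. It is the cyclotomic $p$-adic $L$-function of an elliptic curve $E$ times the logarithm of the Frobenius trace of a Stark-Heegner point. Their theorem concerns odd unramified characters of a real quadratic field in which the tame conductor of $E$ splits. We prove such a formula for ring class characters of either parity and of any conductor prime to that of $E$. By restricting the Eisenstein series to Shimura curves, we replace the splitting hypothesis with a root number condition. In the same generality we remove the trace: derivatives along characters ramified at auxiliary primes give the logarithm of the Stark-Heegner point itself.
\end{abstract}

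\maketitle

\section{Introduction}

Darmon, Pozzi and Vonk found in \cite{DPV1} that the Stark-Heegner points of \cite{Dar} are visible in Hilbert-Eisenstein series. Given a real quadratic field $F$, an inert prime $p$ and an odd narrow class character $\phi$, they restrict a $p$-adic Eisenstein family to the diagonal and differentiate in the weight. A newform $f$ of level $p$ then occurs in the ordinary projection with a coefficient which is essentially $L(f,1)$ times the logarithm of the Frobenius trace of a Stark-Heegner point. Hsieh and Yamana \cite[Theorem A]{HY} added a cyclotomic variable. This replaces $L(f,1)$ by a $p$-adic $L$-function, which never vanishes identically. They also allowed elliptic curves of conductor $pN$ such that
\begin{equation*}\tag{Splt}\label{Splt}
\text{every prime factor of $N$ splits in $F$.}
\end{equation*}
Their character is still odd and unramified, which excludes all fields with a unit of norm $-1$; an extension to split conductors is indicated in \cite[Remark 7.6]{HY}. In the later work \cite{DPV2} (see also \cite{DJ}) the trace is removed by means of a cuspidal deformation of the Eisenstein series. That result is for level $p$ and unramified characters, and it retains the factor $L(f,1)$.

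Our aim is to remove the trace, the hypothesis \eqref{Splt} and the restrictions on $\phi$ together, while keeping the cyclotomic variable. Let $p$ be any prime, let $E/\Q$ be an elliptic curve of conductor $pN$ with $p\nmid N$, and write $L(E,s)=\sum a_nn^{-s}$. Let $F$ be a real quadratic field whose discriminant $\Delta_F$ is prime to $pN$. We assume throughout that
\begin{equation*}\tag{Sgn}\label{Sgn}
\text{$p$ is inert in $F$ and }\Bigl(\frac{\Delta_F}{N}\Bigr)=1.
\end{equation*}
For inert $p$, the second condition says exactly that $E/F$ has root number $-1$. It provides an indefinite quaternion algebra $B$ and an order $R\subset B$ of reduced discriminant $N$. Let $f$ be a weight two eigenform corresponding to $E$ on the Shimura curve $X_0(p)$ attached to $R$. Under \eqref{Splt} this is the modular curve of level $pN$.

Let $\cO_c\subset F$ be the order of conductor $c$, where $c$ is prime to $pN$, and let $\cO_p$ be the ring of integers of $F_p$. Let $\cG_c$ be the quotient of $\wh F^\x$ by the closure of $F_+^\x\wh\cO_c^{(p)\x}$, where $F_+^\x$ consists of the totally positive elements. The narrow ring class group is $\Cl(\cO_c)=\cG_c/\cO_p^\x$. For continuous functions $\varphi$ on $\cG_c$ and $\chi$ on $\cO_p^\x$, we obtain in \S\ref{S:family} a $p$-adic modular form $\bG_c(\varphi,\chi)$ on the Shimura curve by restricting Hilbert-Eisenstein series over $F$. Its ordinary projection is written $e\bG_c(\varphi,\chi)$. Let $\nu(t)=\langle |t|_{\wh F}\,\rN(t_p)\rangle$ be the principal unit part of the cyclotomic character of $\cG_c$. For a character $\phi$ of $\Cl(\cO_c)$ and $k\in\Z_p$ close to $2$, put
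\[\bG_\phi(k,\chi):=\bG_c(\phi\,\nu^{\frac{k-2}{2}},\chi).\]
Here $k$ is the weight and $\chi$ is the cyclotomic variable. We extract the contribution of $f$ with a Hecke operator $1_f$, defined in \S\ref{SS:f}, which acts on classical weight two forms on $X_0(p)$ as the projection to $f$.

\begin{thma}
Let $\phi$ be any character of $\Cl(\cO_c)$ and let $\pm$ be its parity. Let $\chi$ be a continuous character of $\cO_p^\x$ with $\chi(-1)=\mp1$. Then $1_f\,e\bG_\phi(2,\chi)=0$ and
\[1_f\,\frac{\partial\, e\bG_\phi}{\partial k}(2,\chi)=\frac12\log_E(P_\phi+P_\phi^*)\cdot\frac{L_p(E,\chi)}{\delta^\pm}\cdot f,\]
where
\begin{itemize}
\item $P_\phi\in E(F_p)\otimes\Q(\phi)$ is the Stark-Heegner point attached to $\phi$ (\S\ref{SS:SH}), and $P_\phi^*=a_p\cdot\mathrm{Frob}_p(P_\phi)$;
\item $L_p(E,\chi)$ is the Mazur-Tate-Teitelbaum $p$-adic $L$-function at $\chi|_{\Z_p^\x}$;
\item $\delta^\pm\in\Q^\x$ is the cup product of the two rational cohomology classes which normalize $P_\phi$ and $L_p(E,\chi)$ (\S\ref{SS:f}).
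\end{itemize}
\end{thma}

Every continuous homomorphism $\cG_c\to\C_p$ is a multiple of $\log\nu$, because $F$ has a unit of infinite order. Hence no derivative along a $p$-adic analytic family of characters of $\cG_c$ can give more than the trace. We use instead homomorphisms $\lambda$ that exist only modulo $p^n$. The form $\bG_c(\phi\lambda,\chi)$, which is well defined modulo $p^n$, is the derivative of the family along the first order deformation $\phi\cdot(1+\lambda X)$ of $\phi$, where $X^2=0$.

\begin{thmb}
There are a non-zero $u\in\Z_p$, primes $\ell_n$ inert in $F$, and continuous homomorphisms $\lambda_n:\cG_{c\ell_n}\to\cO_p/p^n$ extending $u\log$ on $\cO_p^\x$, such that $a_{\ell_n}$ has a non-zero limit in $\Z_p$ and
\[\lim_{n\to\infty}\frac{1}{u\,a_{\ell_n}}\,1_f\,e\bG_{c\ell_n}(\phi\lambda_n,\chi)=\log_EP_\phi\cdot\frac{L_p(E,\chi)}{\delta^\pm}\cdot f\]
for all $\phi$ and $\chi$ as in Theorem A. The error at the $n$-th step is $O(p^n)$ in the $p$-adic sense.
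\end{thmb}

By Rohrlich's theorem \cite{Roh1,Roh2}, $L_p(E,\chi)\neq0$ for some $\chi$ of each parity. Thus the Eisenstein series determine $\log_EP_\phi$ in every case.

\begin{Remark}\noindent
\begin{itemize}
\item Under \eqref{Splt}, the left hand side in Theorem A is $f$ times the weight derivative of a twisted triple product $p$-adic $L$-function as in \cite{HY}. See \S\ref{SS:compare}.
\item In \cite{HY} the trace $P_\phi+P_\phi^*$ is rewritten as $(1+\phi(\mathfrak N)^{-1}w_N)P_\phi$. The matrix used for this in \cite[(7.3)]{HY} induces the non-trivial automorphism of $F$, and so inverts ideal classes. That argument therefore relates $P_\phi^*$ to $P_{\phi^{-1}}$. It justifies the rewriting when $\phi^2=1$, in which case the factor can be zero.
\item We prove nothing about the global rationality of $P_\phi$.
\end{itemize}
\end{Remark}

The proof in \cite{HY} factors a $p$-adic $L$-function along a Hida family and then applies the derivative formula of Bertolini and Darmon \cite{BD}, whose quaternionic versions are in \cite{GSS,LV}. We stay in weight two and argue in homology. To a closed geodesic $\gamma$ and a $\gamma$-invariant function $h$ on the primitive vectors of $\Z_p^2$ we attach a restricted Eisenstein series. An unfolding shows that its ordinary projection depends only on the homology class of $(\gamma,h)$. The resulting map from homology to modular forms is $p$-adically bounded, by the $q$-expansion principle applied over all real quadratic subfields of $B$. We evaluate it on functions $h$ congruent to $\log(x_1-\tau x_2)$, up to a scalar. A Hecke operator turns such a class into the cycle which defines the Stark-Heegner point of $\tau$.

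For modular curves, maps from homology to modular forms which send closed geodesics to diagonal restrictions are known from work of Bergeron, Charollois and Garc\'ia \cite{BCG} and of Branchereau \cite{Br1,Br2}. The idea of removing a norm by adding auxiliary primes is taken from the work of Dasgupta \cite{Das} and Dasgupta-Kakde \cite{DK2} on Gross-Stark units.

Section 2 collects what we need about forms on Shimura curves and their homology. In Section 3 we construct the Eisenstein series and prove their integrality. Section 4 contains the unfolding and the map on homology. The $p$-adic family and the characters $\lambda_n$ are constructed in Section 5, and the two theorems are proved in Section 6.

\section{Modular forms on Shimura curves}

\subsection{Notation}
We identify $\C$ with $\C_p$ by a fixed isomorphism, and write $\OO$ for the valuation ring of $\C_p$. We regard $F$ as a subfield of $\R$, so that $F_p\subset\C_p$. Put $\ii=\sqrt{-1}$ and $\wh A=A\otimes\wh\Z$. A superscript $(p)$ omits the component at $p$. Let $\psi$ be the character $a\mapsto e^{2\pi\ii a}$ of $\wh\Q/\wh\Z=\Q/\Z$. We write $\I_S$ for a characteristic function, $C^\infty(S,A)$ for the locally constant functions $S\to A$, and $\norm{\cdot}$ for the $p$-adic supremum norm of a function.

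Vectors are columns, and $(x,w)$ is the matrix with columns $x$ and $w$. Put
\[\X=\Z_p^2\smallsetminus p\Z_p^2,\qquad \bP=\X/\Z_p^\x=\bP^1(\Q_p),\qquad x_0={}^t(1,0).\]
For $r\geq1$ let $S_1(r)=x_0+p^r\Z_p^2$ and $S_0(r)=\Z_p^\x S_1(r)$. Let $U_i(p^r)$ be the stabilizer of $S_i(r)$ in $\SL_2(\Z_p)$.

\subsection{Quaternion orders}
By \eqref{Sgn}, the number of inert primes $\ell$ with $\ord_\ell N$ odd is even. Let $B$ be the indefinite quaternion algebra ramified exactly at these primes, and write $\det$ for its reduced norm. Choose an order $R$, and define open compact sets $\Sigma_\ell\subset R_\ell$, as follows.
\begin{itemize}
\item If $\ell\nmid N$, or if $\ell$ is inert and $\ord_\ell N=1$, then $R_\ell$ is maximal and $\Sigma_\ell=R_\ell$.
\item If $\ell\mid N$ is split, then $R_\ell=\sm{\Z_\ell}{\Z_\ell}{N\Z_\ell}{\Z_\ell}$ and $\Sigma_\ell=\sm{\Z_\ell}{\Z_\ell}{N\Z_\ell}{\Z_\ell^\x}$.
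\item If $\ell$ is inert and $\ell^2\mid N$, then $R_\ell=\cO_{F_\ell}+\ell^{\lfloor(\ord_\ell N)/2\rfloor}R_\ell^{\max}$ for a maximal order $R_\ell^{\max}\supset\cO_{F_\ell}$, and $\Sigma_\ell=R_\ell^\x$.
\end{itemize}
Fix identifications $B\otimes\R=\Mat_2(\R)$ and $R_p=\Mat_2(\Z_p)$. If $B$ is split, we take $B=\Mat_2(\Q)$ with the obvious ones. Since $\det\wh R^\x=\wh\Z^\x$, strong approximation gives $\wh B^\x=B_+^\x\wh R^\x$, where $B_+^\x$ is defined by $\det>0$. Put
\[\Gamma=\{\gamma\in R\mid\det\gamma=1\},\qquad\Gamma_i(p^r)=\Gamma\cap U_i(p^r),\qquad\Sigma=\prod_{\ell\neq p}\Sigma_\ell.\]
The group $\Gamma$ is dense in $\SL_2(\Z_p)$. For an integer $n$ prime to $p$, of either sign, let $\Sigma(n)$ be the set of $b\in R$ with $\det b=n$ and $b^{(p)}\in\Sigma$.

\subsection{Classical modular forms}
Let $\mathfrak H$ be the upper half plane and $X_i(p^r)$ the compact curve attached to $\Gamma_i(p^r)$. Let $M_2(\Gamma')$ be the space of holomorphic modular forms of weight two for a group $\Gamma'$. Put $\omega_g=2\pi\ii\,g(z)\,dz$, and define $g|b$ for $b\in B_+^\x$ by $\omega_{g|b}=b^*\omega_g$. On $M_2(\Gamma_1(p^r))$ we have the usual commuting operators
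\[T_\ell g=\sum_bg|b\quad(\ell\nmid pN),\qquad\bU_p^ng=\sum_{j\bmod p^n}g|\beta_{n,j}.\]
Here $b$ runs over $\Gamma_1(p^r)\backslash\{b\in\Sigma(\ell)\mid bx_0\in S_1(r)\}$, and $\beta_{n,j}$ is an element of $R\cap U_1(p^r)\sm1j0{p^n}$. These operators are compatible with increasing $r$. The eigenvalues of $\bU_p$ are algebraic integers, so the $p$-adic limit $e=\lim\bU_p^{n!}$ exists on this finite-dimensional space.

\subsection{$p$-adic modular forms}\label{SS:padic}
For $z\in\mathfrak H$ put $\bz={}^t(z,1)$, and consider the abelian surface $A_z=\C^2/R\bz$ over $\C=\C_p$. Its $p$-adic Tate module is $R_p$. Let $W\subset B_p$ consist of the matrices with first column zero. If $A_z$ has good ordinary reduction, the Tate module of its formal group is a saturated left ideal of $R_p$ of rank two. It is therefore $R_p\cap W\varsigma$ for some $\varsigma\in\SL_2(\Z_p)$. Let $\mathfrak H_r$ be the set of such $z$ for which one can take $\varsigma\in\sm10{p^r\Z_p}1$. Replacing $z$ by $\gamma z$ replaces $\varsigma$ by $\varsigma\gamma^{-1}$, so $\mathfrak H_r=\Gamma_1(p^r)\mathfrak H_{r'}$ for $r'\geq r$.

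For $g\in M_2(\Gamma_1(p^r))$ define
\[\norm g=\sup_{z\in\mathfrak H_r}\Bigl|\frac{(2\pi\ii)^2g(z)\,du_1\wedge du_2}{\omega_{A_z}}\Bigr|_p,\]
where $u_1,u_2$ are the coordinates on $\C^2$ and $\omega_{A_z}$ generates the invariant $2$-forms on the model of $A_z$ over $\OO$. This is the usual, finite, supremum norm on the Igusa tower, and it does not depend on $r$. It vanishes only for $g=0$, since CM points give infinitely many orbits in $\mathfrak H_r$. We have $\norm{T_\ell g}\leq\norm g$, because $T_\ell$ is defined by isogenies of degree prime to $p$.

Let $\cV$ be the completion of $\bigcup_rM_2(\Gamma_1(p^r))$, and $\cV^\circ$ its unit ball. Under \eqref{Splt}, $\norm g$ is the supremum of the absolute values of the Fourier coefficients of $g$.

\subsection{Homology}\label{SS:homology}
Let $M$ be a $\GL_2(\Z_p)$-module. An element $\gamma\in\Gamma$ and a vector $m\in M^\gamma$ define a class $[\gamma,m]\in\rH_1(\Gamma,M)$. For $\sigma\in\Gamma$ and $m'\in M^{\gamma^d}$ we have
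\begin{equation}\label{E:rel}
[\sigma^{-1}\gamma\sigma,\sigma^{-1}m]=[\gamma,m],\qquad[\gamma^d,m']=\Bigl[\gamma,\sum_{j=0}^{d-1}\gamma^jm'\Bigr].
\end{equation}
The sets $\Sigma(n)$ define commuting Hecke operators $T(n)$ on $\rH_\bullet(\Gamma,M)$, compatible with long exact sequences. Explicitly,
\begin{equation}\label{E:Hecke}
T(n)[\gamma,m]=\sum_{b\in\gamma^\Z\backslash\Sigma(n)/\Gamma}[\gamma_b,b^{-1}m],
\end{equation}
where $\gamma_b$ is the least positive power of $b^{-1}\gamma b$ in $\Gamma$. We let $T_\ell$ act on homology as $T(\ell)$.

By Shapiro's lemma, for any abelian group $A$,
\begin{equation}\label{E:Shapiro}
\begin{aligned}
\rH_1(\Gamma,C^\infty(\X,A))&=\varinjlim_r\rH_1(\Gamma_1(p^r),\Z)\otimes A,\\
\rH_1(\Gamma,C^\infty(\bP,A))&=\varinjlim_r\rH_1(\Gamma_0(p^r),\Z)\otimes A.
\end{aligned}
\end{equation}
The class $[\gamma]$ of $\gamma\in\Gamma_i(p^r)$ corresponds to $[\gamma,\I_{S_i(r)}]$. Choosing the representatives in \eqref{E:Hecke} with $bx_0\in S_i(r)$, we get $T(n)[\gamma]=\sum_b[\gamma_b]$.

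We call $\gamma\in\Gamma$ \emph{hyperbolic} if its trace is greater than $2$.

\begin{lm}\label{L:gen}
The group $\Gamma_i(p^r)$ is generated by its hyperbolic elements.
\end{lm}

\begin{proof}
It is generated by its non-scalar elements. Let $\sigma$ be one of them. If $\gamma$ is hyperbolic with eigenvectors $v,v'$ for the eigenvalues $\epsilon>1$ and $\epsilon^{-1}$, then
\[\lim_{n\to\infty}\epsilon^{-n}\Tr(\sigma\gamma^n)=\det(\sigma v,v')/\det(v,v').\]
This ratio is positive on a non-empty open subset of $\bP^1(\R)^2$. The pairs of fixed points of hyperbolic elements of a lattice in $\SL_2(\R)$ are dense. Hence $\sigma\gamma^n$ is hyperbolic for some hyperbolic $\gamma\in\Gamma_i(p^r)$ and some $n$.
\end{proof}

\subsection{The eigenform attached to $E$}\label{SS:f}
By modularity, the Jacquet-Langlands correspondence and the local multiplicity one theorem \cite[Proposition 2.6]{GP}, the forms in $M_2(\Gamma_0(p))$ on which $T_\ell=a_\ell$ for all $\ell\nmid pN$ make up a line of cusp forms. Let $f$ be a generator. Then $\bU_pf=a_pf$, with $a_p=\pm1$.

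The $T_\ell$ act semisimply. We can thus choose a polynomial $\ft$ in the $T_\ell$, with rational coefficients, which acts on $M_2(\Gamma_0(p))$ as the projection to $f$ and which vanishes under $T_\ell\mapsto\ell+1$. We put
\[1_f:=\ft^3.\]
As $f$ is new at $p$, the operator $\ft$ kills $M_2(\Gamma)$, and so it kills $\rH_j(\Gamma,\Q)$ for $j=0,1,2$. Fix an integer $D>0$ such that $\fT:=D\ft$ has integer coefficients and kills these three groups $\rH_j(\Gamma,\Z)$.

Write the class of $\omega_f$ as $\Omega^+\xi^++\Omega^-\xi^-$, where $\Omega^\pm\in\C^\x$ and where $\xi^\pm\in\rH^1(X_0(p),\Q)$ satisfies
\begin{equation}\label{E:eigen}
\xi^\pm\circ T(-1)=\pm\xi^\pm,\qquad\xi^\pm\circ T(n)=a_n\xi^\pm\quad(n>0,\ p\nmid n).
\end{equation}
The sets $\Sigma_\ell$ were chosen so that this holds even if $(n,N)>1$. Put
\[\delta^\pm=\int_{X_0(p)}\xi^\pm\cup\xi^\mp\in\Q^\x.\]
By \cite{MTT} there is a bounded measure $\chi\mapsto L_p(E,\chi)$ on $\Z_p^\x$ such that, for every character $\chi$ of conductor $p^m>1$,
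\begin{equation}\label{E:MTT}
L_p(E,\chi)=a_p^{-m}\,\fg(\chi)\frac{L(E,\chi^{-1},1)}{\Omega^{\chi(-1)}},\qquad\fg(\chi)=\sum_{a\bmod p^m}\chi(a)e^{2\pi\ii a/p^m}.
\end{equation}

Let $\wt\Gamma$ be the group of elements of $R[1/p]$ of norm one. Let $\mathcal D_0$ be the module of $\Z$-valued measures on $\bP$ of total mass zero. As in \cite{Gre}, the action of $\wt\Gamma$ on the Bruhat-Tits tree gives a Hecke-equivariant exact sequence
\[\rH^0(\Gamma,\Z)^2\to\rH^1(\wt\Gamma,\mathcal D_0)\to\rH^1(\Gamma_0(p),\Z)\to\rH^1(\Gamma,\Z)^2,\]
whose middle arrow is evaluation on $S_0(1)$. The outer terms are killed by $\fT$. So $\xi^\pm$ has a unique lift $\mu^\pm\in\rH^1(\wt\Gamma,\mathcal D_0)\otimes\Q$ with the eigenvalues \eqref{E:eigen}. Our formulas are unchanged when $f$, $\xi^+$ or $\xi^-$ is rescaled. We may therefore assume that $\mu^\pm\in\rH^1(\wt\Gamma,\mathcal D_0)$ and $\fT\mu^\pm=D\mu^\pm$. We write $\pair{\mu^\pm}{\cdot}$ for the pairing with $\rH_1(\Gamma,C^\infty(\bP,A)/A)$, and also for its pull-back to $\rH_1(\Gamma,C^\infty(\bP,A))$.

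\begin{lm}\label{L:mu}
Let $\beta\in R\cap U_1(p^r)\sm100{p^{r-1}}$. For $\gamma\in\Gamma_0(p^r)$ we have
\[\pair{\mu^\pm}{[\gamma]}=a_p^{1-r}\xi^\pm(\beta^{-1}\gamma\beta).\]
\end{lm}

\begin{proof}
An Atkin-Lehner element $w_p\in R$ of norm $p$ acts on $\xi^\pm$ by $-a_p$, and it carries the disc $S_0(1)$ to its complement in $\bP$. By uniqueness it acts on $\mu^\pm$ by $a_p$, modulo torsion. Hence $\beta\in w_p^{r-1}\wt\Gamma$ acts by $a_p^{r-1}$. It remains to note that $\beta$ carries $S_0(1)$ to $S_0(r)$ in $\bP$.
\end{proof}

\section{Hilbert-Eisenstein series and their integrality}

\subsection{The Eisenstein series of a hyperbolic element}
Let $\gamma\in\Gamma$ be hyperbolic, with eigenvalues $\epsilon>1$ and $\epsilon^{-1}$. Let $K=\Q(\gamma)\subset B$. This is a real quadratic field, and we impose no condition on the behaviour of $p$ in $K$ or in $K\cap R$. Conjugating $\gamma$ to $\mathrm{diag}(\epsilon,\epsilon^{-1})$ in $\SL_2(\R)$ gives coordinates $u^{(1)},u^{(2)}$ on $\C^2$. Put
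\[Q_\gamma(u)=u^{(1)}u^{(2)}=\frac{\det(\gamma u,u)}{\epsilon-\epsilon^{-1}}.\]
Then $Q_{\gamma^d}=Q_\gamma$ for $d>0$, and $Q_\gamma(bu)=\det b\cdot Q_{b^{-1}\gamma b}(u)$ for $b\in B^\x$.

For a Bruhat-Schwartz function $\Phi$ on $\wh B$ with $\Phi(\gamma b)=\Phi(b)$, and for $\mathrm{Re}\,s\gg0$, define
\[G(z,s;\gamma,\Phi)=\frac1{(2\pi\ii)^2}\sum_{b\in\gamma^\Z\backslash(B\smallsetminus0)}\frac{\Phi(b)}{Q_\gamma(b\bz)}\Bigl|\frac{\im z}{Q_\gamma(b\bz)}\Bigr|^s.\]
This is the restriction of a Hilbert-Eisenstein series over $K$. Indeed, let $b_1,b_2$ be a basis of $B$ as a left $K$-vector space. Each $\tau_j=(b_1\bz)^{(j)}/(b_2\bz)^{(j)}$ is a real M\"obius transform of $z$. Call the basis \emph{positive} if $\tau=(\tau_1,\tau_2)\in\mathfrak H^2$; this is a non-empty open condition at infinity. We have
\[Q_\gamma((xb_1+wb_2)\bz)=Q_\gamma(b_2\bz)\,\rN(x\tau+w)\qquad(x,w\in K).\]
By Hecke's theory, $G(z,s;\gamma,\Phi)$ thus continues to $s=0$ with moderate growth. For a positive basis its value there is
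\begin{equation}\label{E:GE}
G(\gamma,\Phi)(z)=Q_\gamma(b_2\bz)^{-1}\sE(\tau),
\end{equation}
where $\sE$ is the holomorphic Eisenstein series of weight $(1,1)$ obtained from $(2\pi\ii)^{-2}\sum\Phi(xb_1+wb_2)\rN(x\tau+w)^{-1}$ by Hecke summation. From the definition,
\begin{equation}\label{E:slash}
G(\gamma,\Phi)|\beta=\det\beta\cdot G(\gamma,\Phi(\,\cdot\,\beta^{-1}))\qquad(\beta\in B_+^\x).
\end{equation}

Let $\fw$ be a lattice in $K$, of covolume $\covol(\fw)$ in $\R^2$. Give $\wh\fw$ volume one and put
\[\wt\Phi(x,y)=\int_{\wh K}\Phi(xb_1+wb_2)\,\psi(\Tr yw)\,dw.\]
If $\wt\Phi(x,0)=\wt\Phi(0,y)=0$ for all $x$ and $y$, Poisson summation in $w$ gives the familiar expansion (cf.\ \cite[Chapter III]{Katz})
\begin{equation}\label{E:FE}
\covol(\fw)\,\sE(\tau)=\sum_{xy\gg0}\sgn(\rN x)\,\wt\Phi(x,y)\,e^{2\pi\ii\Tr(xy\tau)}.
\end{equation}
The sum is over $(x,y)\in K^2$ modulo $(x,y)\sim(\gamma x,\gamma^{-1}y)$.

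\subsection{Test functions at $p$}
A Bruhat-Schwartz function $H(x,y)$ on $\Q_p^2\x\Q_p^2$ is called \emph{admissible} if $H(\gamma x,\gamma y)=H(x,y)$ and if $x\neq0$, $y\neq0$ and $\det(x,y)\in\Z_p$ on its support. Any $\gamma$-invariant locally constant function on $\X\x\X$ is admissible. We put $G(\gamma,H)=G(\gamma,\I_\Sigma\otimes\Phi_H)$, where
\[\Phi_H((x,w))=\int_{\Q_p^2}H(x,y)\,\psi(\det(y,w))\,dy\]
and $\Z_p^2$ has volume one. The function $\Phi_H$ on $B_p$ is right invariant under $\sm1{\Z_p}01$, hence under $U_1(p^r)$ for large $r$. For such $r$ we have $G(\gamma,H)\in M_2(\Gamma_1(p^r))$.

\begin{lm}\label{L:Up}
We have $\bU_p^nG(\gamma,H)=G(\gamma,H_n)$, where $H_n$ is the admissible function $H_n(x,y)=\I_{\Z_p}(\det(x,y))\,H(x,p^ny)$.
\end{lm}

\begin{proof}
We may take $n=1$. By \eqref{E:slash}, $\bU_p$ replaces $\Phi_H((x,w))$ by
\[p\sum_{j\bmod p}\Phi_H\Bigl(\Bigl(x,\frac{w-jx}p\Bigr)\Bigr)=p^2\int H(x,y)\,\I_{p\Z_p}(\det(x,y))\,\psi(\det(p^{-1}y,w))\,dy.\]
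Now substitute $py$ for $y$.
\end{proof}

The next lemma is a case of a well-known cuspidality criterion (cf.\ \cite{DK1}).

\begin{lm}\label{L:cusp}
The form $eG(\gamma,H)$ is cuspidal.
\end{lm}

\begin{proof}
We may assume $B=\Mat_2(\Q)$. For a form $g$ and $0\neq v\in\Q^2$, let $c_g(v)$ be the constant term of $g|\sigma$, where $\sigma\in\SL_2(\Q)$ has first column $v$. Then $c_{g|\beta}(v)=(\det\beta)^{-1}c_g(\beta v)$. In particular $c_g$ is homogeneous of degree two. As there are finitely many cusps, $|c_g(v)|_p\leq C|v|_p^2$ for some $C$.

Let $g=G(\gamma,H)$, with $r$ as above. Suppose that $v$ lies in the cone $v_2\in p^rv_1\Z_p$, and take $\sigma=\sm10{v_2/v_1}1$. The test function of $g|\sigma$ still has component $\Phi_H$ at $p$. So \eqref{E:FE} applies to the basis $(x_0,0)$, $(0,x_0)$, for which $\tau=(z,z)$, and gives $c_g(v)=0$.

For arbitrary $v$, the vector $\beta_{n,j}v$ either lies in this cone or has norm at most $p^{r-n}|v|_p$. Hence $|c_{\bU_p^ng}(v)|_p\leq Cp^{2r-n}|v|_p^2$, which tends to zero.
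\end{proof}

\subsection{Integrality}
We use the $q$-expansion principle for Hilbert modular forms of level $\Gamma_{00}(M)$ (\cite[\S5]{DR}, \cite[\S1.2]{Katz}) in the following form.

\begin{thm}[Rapoport, Deligne-Ribet]\label{T:qexp}
Let $\fv$ be a fractional ideal of $K$, let $\fw$ be a rational multiple of the inverse different, and let $M\geq4$ be a multiple of $p$. Let $\sE$ be a Hilbert modular form of weight $(1,1)$ for the group of $\sm abcd\in\SL_2(K)$ with
\[a,d\in1+M\cO_K,\qquad b\in\fv^{-1}\fw,\qquad c\in M\fv\fw^{-1}.\]
Suppose that $\covol(\fw)\sE$ has Fourier coefficients in $\OO$. Suppose also that $X_\tau=\C^2/(\fv\tau+\fw)$ has good ordinary reduction, and that the $p$-part of $M^{-1}\fw/\fw$ lies in its formal group. Then the $2$-form $(2\pi\ii)^2\sE(\tau)\,du_1\wedge du_2$ extends to the model of $X_\tau$ over $\OO$.
\end{thm}

The covolume appears because the canonical $2$-form on the Tate object is $\pm(2\pi\ii)^2\covol(\fw)^{-1}du_1\wedge du_2$.

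\begin{prop}\label{P:int}
For every hyperbolic $\gamma$ and admissible $H$ we have
\[\norm{G(\gamma,H)}\leq\norm H.\]
\end{prop}

\begin{proof}
We may assume that $H$ has values in $\OO$. Put $\Phi=\I_\Sigma\otimes\Phi_H$.

We first make choices at $p$. Let $v$ generate the free $K_p$-module $\Q_p^2$, and put
\[b_1^0=(v,0),\qquad b_2^0=(0,v),\qquad\fw^0=\{w\in K_p\mid wv\in\Z_p^2\}.\]
Thus $R_p\cap W=\fw^0b_2^0$. Choose a fractional ideal $\fv_p$ of $K_p$, a $p$-power multiple $\fw_p\subset\fw^0$ of the inverse different, and a power $m_p>1$ of $p$, such that $\Phi_H(xb_1^0+wb_2^0)$ is supported on $\fv_p\x m_p^{-1}\fw_p$ and is periodic modulo $m_p\fv_p\x\fw_p$. Put $I=[\fw^0:\fw_p]$ and
\[\Lambda_p=\fv_pb_1^0+\fw_pb_2^0,\qquad\Lambda_p'=\fv_pb_1^0+m_p^{-2}\fw_pb_2^0.\]

By weak approximation there is a positive basis $b_1,b_2$ so close to $b_1^0,b_2^0$ that the $K_p$-linear map $b_j^0\mapsto b_j$ preserves $\Phi_H$, $\Lambda_p$ and $\Lambda_p'$. Choose global $\fv,\fw,m$ with the given components at $p$, with $\fw$ a rational multiple of the inverse different, such that $\Phi(xb_1+wb_2)$ is supported on $\wh\fv\x m^{-1}\wh\fw$ and is periodic modulo $m\wh\fv\x\wh\fw$. This function is invariant under $(x,w)\mapsto(ax+cw,bx+dw)$ for the matrices of Theorem \ref{T:qexp} with $M=m^2$. Hence the series $\sE$ in \eqref{E:GE} is modular for that group.

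By Fourier inversion, the $p$-component of $\wt\Phi(x,y)$ is $I\cdot H(xv,y')$, where $y\mapsto y'$ is a linear isomorphism $K_p\to\Q_p^2$. So \eqref{E:FE} applies. The other components of $\wt\Phi$ are $p$-integral. Therefore $I^{-1}\covol(\fw)\sE$ has coefficients in $\OO$.

Take $r$ so large that $G(\gamma,H)$ has level $\Gamma_1(p^r)$ and right multiplication by $\sm10{p^r\Z_p}1$ preserves $\Lambda_p$ and $\Lambda_p'$. Let $z\in\mathfrak H_r$, with $\varsigma$ as in \S\ref{SS:padic}. The surface $X=\C^2/(\fv b_1+\fw b_2)\bz$ is isogenous to $A_z$. Dividing $u^{(j)}$ by $(b_2\bz)^{(j)}$ identifies it with $X_\tau$. By \eqref{E:GE}, this identifies
\[\omega:=(2\pi\ii)^2G(\gamma,H)(z)\,du_1\wedge du_2\]
with the $2$-form of Theorem \ref{T:qexp}. The formal group of $X$ has Tate module $\Lambda_p\cap W\varsigma=\fw_pb_2^0\varsigma$. Its $M$-torsion is thus $\Lambda_p'/\Lambda_p$, which is the $p$-part of $M^{-1}\fw/\fw$. The theorem now gives $\omega\in I\OO\cdot\omega_X$.

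Finally, the formal group of $A_z$ has Tate module $\fw^0b_2^0\varsigma$. The identity of $\C^2$ therefore induces an isogeny of degree $I$ from the formal torus of $X$ to that of $A_z$. Hence $\OO\cdot\omega_{A_z}=I\OO\cdot\omega_X$, and $\omega$ is integral on $A_z$.
\end{proof}

\begin{cor}\label{C:int}
We have $\norm{eG(\gamma,H)}\leq\norm H$. If $H$ is supported on $\X\x\X$, then $eG(\gamma,H)$ depends only on the values $H(x,ax)$ with $a\in\Z_p^\x$.
\end{cor}

\begin{proof}
The first claim follows from Lemma \ref{L:Up} and Proposition \ref{P:int}. If all $H(x,ax)$ are zero, then by compactness $H$ vanishes wherever $p^n\mid\det(x,y)$, for large $n$. Thus $H_n=0$.
\end{proof}

By continuity, $G(\gamma,H)$ and $eG(\gamma,H)$ are now defined in $\cV$ for every continuous $\gamma$-invariant function $H$ on $\X\x\X$.

\section{Restriction of Eisenstein series to Shimura curves}

In this section we show that the forms $eG(\gamma,H)$ define a bounded map on homology, and we compute its $f$-component.

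\subsection{The unfolding}
Let $\gamma$ be hyperbolic, let $h\in C^\infty(\X,\C_p)^\gamma$, and let $\chi$ be a function on $(\Z/p^m)^\x$ with $m\geq1$. Put
\[H_{h,\chi}(x,y)=h(x)\sum_{a\in(\Z/p^m)^\x}\chi(a)\,\I_{ax+p^m\Z_p^2}(y),\qquad\Theta(\gamma,h,\chi)=eG(\gamma,H_{h,\chi}).\]
By Corollary \ref{C:int}, $\Theta(\gamma,h,\chi)$ is independent of $m$ and has norm at most $\norm h\norm\chi$. It therefore extends to continuous $h$ and $\chi$.

Suppose now that $\chi$ is a character of conductor $p^m$. The function $H$ attached to $\bU_p^mG(\gamma,H_{h,\chi})$ by Lemma \ref{L:Up} has
\[\Phi_H((x,w))=h(x)\,\I_{\Z_p^2}(w)\sum_a\chi(a)\,\psi(ap^{-m}\det(x,w)).\]
This is $\fg(\chi)h(bx_0)\chi^{-1}(\det b)$ for $b=(x,w)\in\GL_2(\Z_p)$, and zero elsewhere. Hence $G^\flat(\gamma,h,\chi):=\bU_p^mG(\gamma,H_{h,\chi})$ is the value at $s=0$ of
\begin{equation}\label{E:flat}
\frac{\fg(\chi)}{(2\pi\ii)^2}\sum_{n\in\Z,\ p\nmid n}\chi^{-1}(n)\sum_{b\in\gamma^\Z\backslash\Sigma(n)}\frac{h(bx_0)}{Q_\gamma(b\bz)}\Bigl|\frac{\im z}{Q_\gamma(b\bz)}\Bigr|^s,
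\end{equation}
and
\begin{equation}\label{E:Thetaflat}
\Theta(\gamma,h,\chi)=\bU_p^{-m}eG^\flat(\gamma,h,\chi).
\end{equation}
The series \eqref{E:flat} is a sum of hyperbolic Poincar\'e series, and it unfolds in the classical way (cf.\ \cite{Katok}).

\begin{prop}\label{P:unfold}
Let $i\in\{0,1\}$, let $\gamma\in\Gamma_i(p^r)$ be hyperbolic, and put $g=G^\flat(\gamma,\I_{S_i(r)},\chi)\in M_2(\Gamma_i(p^r))$. For every antiholomorphic $1$-form $\eta$ on $X_i(p^r)$,
\[\int_{X_i(p^r)}\eta\wedge\omega_g=\#(\Gamma_i(p^r)\cap\{\pm1\})\cdot\fg(\chi)\sum_{n\in\Z,\ p\nmid n}\frac{\chi^{-1}(n)}{n|n|^s}\int_{T(n)[\gamma]}\eta\ \Big|_{s=0}.\]
\end{prop}

\begin{proof}
Take $\mathrm{Re}\,s\gg0$. Everything converges absolutely, since $\eta$ decays rapidly at any cusps. Split the sum \eqref{E:flat} into double cosets $\gamma^\Z b\,\Gamma_i(p^r)$ with $b\in\Sigma(n)$ and $bx_0\in S_i(r)$. These index the terms of $T(n)[\gamma]=\sum_b[\gamma_b]$. As $Q_\gamma(b\bz)=nQ_{\gamma_b}(\bz)$, such a double coset contributes $\#(\Gamma_i(p^r)\cap\{\pm1\})$ times
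\[\frac{\fg(\chi)}{2\pi\ii}\cdot\frac{\chi^{-1}(n)}{n|n|^s}\int_{\gamma_b^\Z\backslash\mathfrak H}\eta\wedge\frac{dz}{Q_{\gamma_b}(\bz)}\Bigl|\frac{\im z}{Q_{\gamma_b}(\bz)}\Bigr|^s.\]
After conjugating in $\SL_2(\R)$, we may assume that $Q_{\gamma_b}(\bz)=z$. Write $z=e^{\rho+\ii\vartheta}$ and $\eta=\eta_0\cdot(d\rho-\ii\,d\vartheta)$. Then $\eta\wedge dz/z=2\ii\eta_0\,d\rho\wedge d\vartheta$. For each $\vartheta$, the integral of $\eta_0\,d\rho$ over a period is $\int_{[\gamma_b]}\eta$, because $\eta$ is closed. So the integral above equals
\[2\ii\int_0^\pi\sin^s\vartheta\,d\vartheta\cdot\int_{[\gamma_b]}\eta.\]
The first factor is $2\pi\ii$ at $s=0$. Sum over $b$ and $n$, and continue to $s=0$.
\end{proof}

\subsection{The map on homology}
We shall use twice the following observation. A bounded $\cV$-valued measure on $\Z_p^\x$ which kills all non-trivial characters of finite order is zero. Indeed, it is then translation invariant, and the Haar distribution is unbounded.

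\begin{thm}\label{T:Theta}
Let $\chi:\Z_p^\x\to\OO$ be continuous. There is a unique $\OO$-linear map
\[\Theta(\,\cdot\,,\chi):\rH_1(\Gamma,C^\infty(\X,\OO))\to\cV^\circ\]
sending $[\gamma,h]$ to $\Theta(\gamma,h,\chi)$ for every hyperbolic $\gamma$. It commutes with $T_\ell$ for $\ell\nmid pN$.
\end{thm}

\begin{proof}
By Lemma \ref{L:gen} and \eqref{E:Shapiro}, the classes $[\gamma,h]$ generate the source. By Corollary \ref{C:int}, their proposed images lie in $\cV^\circ$. Well-definedness and equivariance both assert that certain finite sums of the $\Theta(\gamma,h,\chi)$ vanish. By the observation above, we may assume that $\chi$ is a character of conductor $p^m>1$.

It is clear from \eqref{E:flat} that $G^\flat(\gamma,h,\chi)$ satisfies the two relations \eqref{E:rel}. Break $h$ into $\gamma$-orbits on $\X$ modulo $p^r$. These relations then rewrite $[\gamma,h]$ and $G^\flat(\gamma,h,\chi)$, in the same way, in terms of pairs $(\gamma',\I_{S_1(r)})$ with $\gamma'\in\Gamma_1(p^r)$ hyperbolic.

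Suppose that $\sum_j[\gamma_j,h_j]=0$. This relation holds in $\rH_1(\Gamma_1(p^r),\OO)$ for large $r$. By Proposition \ref{P:unfold}, $\sum_jG^\flat(\gamma_j,h_j,\chi)$ is orthogonal to all cusp forms, so it is Eisenstein. Its ordinary projection is Eisenstein, and also cuspidal by Lemma \ref{L:cusp}. Hence it is zero, and \eqref{E:Thetaflat} shows that the map is well defined.

The adjoint $T_\ell^*$ of $T_\ell$ for the pairing $\int\eta\wedge\omega_g$ satisfies $\int_ZT_\ell^*\eta=\int_{T(\ell)Z}\eta$. Since $T(\ell)$ commutes with every $T(n)$, Proposition \ref{P:unfold} shows that
\[T_\ell G^\flat(\gamma,\I_{S_1(r)},\chi)-\sum_bG^\flat(\gamma_b,\I_{S_1(r)},\chi)\]
is orthogonal to all cusp forms, where $T(\ell)[\gamma]=\sum_b[\gamma_b]$. We conclude as before.
\end{proof}

\subsection{The $f$-component}
We apply $\Theta$ to classes in $\rH_1(\Gamma,C^\infty(\bP,\OO))$ through the inclusion $C^\infty(\bP,\OO)\subset C^\infty(\X,\OO)$.

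\begin{prop}\label{P:fpart}
Let $\chi:\Z_p^\x\to\OO$ be continuous with $\chi(-a)=\mp\chi(a)$. For $Z\in\rH_1(\Gamma,C^\infty(\bP,\OO))$,
\[\ft\,\Theta(Z,\chi)=\frac2{\delta^\pm}\,L_p(E,\chi)\,\pair{\mu^\pm}Z\cdot f.\]
\end{prop}

\begin{proof}
Splitting a function into its even and odd parts makes both sides bounded measures in $\chi$. So we may assume that $\chi$ is a character of conductor $p^m>1$. We may also assume that $Z=[\gamma]$ with $\gamma\in\Gamma_0(p^r)$ hyperbolic. Put $g=G^\flat(\gamma,\I_{S_0(r)},\chi)$.

The involution $T(-1)$ is induced by an antiholomorphic automorphism of $X_0(p)$. Let $\eta_f$ be the pull-back of $\omega_f$ by it. Its class is $\Omega^+\xi^+-\Omega^-\xi^-$, so $\int\eta_f\wedge\omega_f=2\Omega^+\Omega^-\delta^+$. The $T_\ell$ are self-adjoint in level $\Gamma_0(p)$. Hence
\[\ft g'=\frac{f}{2\Omega^+\Omega^-\delta^+}\int_{X_0(p)}\eta_f\wedge\omega_{g'}\qquad(g'\in M_2(\Gamma_0(p))).\]

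Let $\beta$ be as in Lemma \ref{L:mu}. The form $\bU_p^{r-1}g$ is the trace of $g|\beta$ from $\beta^{-1}\Gamma_0(p^r)\beta$ to $\Gamma_0(p)$. Put $\eta=a_p^{1-r}(\beta^{-1})^*\eta_f$. By \eqref{E:Thetaflat},
\[\ft\,\Theta(Z,\chi)=a_p^{1-r-m}\,\ft\,\bU_p^{r-1}g=\frac{a_p^{-m}f}{2\Omega^+\Omega^-\delta^+}\int_{X_0(p^r)}\eta\wedge\omega_g.\]
By Lemma \ref{L:mu}, the periods of $\eta$ are $\Omega^+\pair{\mu^+}\cdot-\Omega^-\pair{\mu^-}\cdot$. Proposition \ref{P:unfold} and \eqref{E:eigen} therefore give
\begin{align*}
\int_{X_0(p^r)}\eta\wedge\omega_g&=2\fg(\chi)L(E,\chi^{-1},1)\Bigl(\int_Z\eta-\chi(-1)\int_{T(-1)Z}\eta\Bigr)\\
&=\pm4\,\fg(\chi)L(E,\chi^{-1},1)\,\Omega^\pm\pair{\mu^\pm}Z.
\end{align*}
The formula follows from \eqref{E:MTT} and $\delta^\pm=\pm\delta^+$.
\end{proof}

\section{The construction of the $p$-adic family}\label{S:family}

\subsection{The family}\label{SS:family}
Fix an embedding $\Psi:F\to B$ with $\Psi^{-1}(R)=\cO_c$. One exists locally by our choice of $R$, hence globally by strong approximation. Let $\epsilon_c>1$ generate the totally positive units of $\cO_c$. Put
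\[\cA=\{\tau\in\cO_p\mid\tau\bmod p\notin\F_p\},\qquad l_\tau(x)=x_1-\tau x_2.\]
For $\tau\in\cA$ the map $l_\tau$ is a bijection $\X\to\cO_p^\x$. Since $p$ is inert and prime to $c$, there is a unique $\tau_\Psi\in\cA$ with $l_{\tau_\Psi}(\Psi(v)x_0)=v$ for all $v\in\cO_p$. It is a fixed point of $\Psi(F^\x)$.

For $t\in\wh F^{(p)\x}$ choose $g_t\in B_+^\x$ with $\Psi(t)\in g_t\wh R^\x$. Then $g_t\in\GL_2(\Z_p)$. Put
\[\gamma_t=g_t^{-1}\Psi(\epsilon_c)g_t\in\Gamma,\qquad\tau_t=g_t^{-1}\tau_\Psi\in\cA,\qquad l_t(x)=l_{\tau_\Psi}(g_tx).\]
The element $\gamma_t$ is hyperbolic and fixes $\tau_t$. The function $l_t$ is a unit multiple of $l_{\tau_t}$, and $l_t(\gamma_tx)=\epsilon_cl_t(x)$.

\begin{defn}
For continuous functions $\varphi$ on $\cG_c$ and $\chi$ on $\cO_p^\x$, put
\[\bG_c(\varphi,\chi)=\frac12\sum_{[t]\in\Cl(\cO_c)}G(\gamma_t,H_t),\qquad H_t(x,y)=\varphi(t\,l_t(x))\,\chi\Bigl(\frac{l_t(y)}{l_t(x)}\Bigr),\]
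where $l_t(x)$ is viewed as an idele at $p$. Define $e\bG_c(\varphi,\chi)$ in the same way from the forms $eG(\gamma_t,H_t)$.
\end{defn}

The function $H_t$ on $\X\x\X$ is $\gamma_t$-invariant, since $\epsilon_c\in\cO_p^\x$ is trivial in $\cG_c$. Changing $g_t$ or the representative $t$ conjugates the pair $(\gamma_t,H_t)$ by an element of $\Gamma$, so the sum does not depend on these choices. By Corollary \ref{C:int} and continuity,
\begin{equation}\label{E:GTheta}
e\bG_c(\varphi,\chi)=\frac12\sum_{[t]}\Theta\bigl(\gamma_t,\ \varphi(t\,l_t(\cdot)),\ \chi|_{\Z_p^\x}\bigr).
\end{equation}

\subsection{Comparison with the family of Hsieh and Yamana}\label{SS:compare}
This subsection is not used in the proofs. If $N=1$ and $R=\Mat_2(\Z)$, then \eqref{E:FE} reads
\[G(\gamma,H)=\sum\sgn Q_\gamma(x)\,H(x,y)\,q^{\det(x,y)}\]
for $H$ supported on $\X\x\X$. The sum is over $(x,y)\in\gamma^\Z\backslash\Mat_2(\Z)$ with $\det(x,y)>0$ and $Q_\gamma(x)Q_\gamma(y)<0$. Take $p$ odd, $c=1$, $\phi$ odd and $\chi=\langle\rN(\cdot)\rangle^{(s-1)/2}$. Attach to $x$ the ideal $\mathfrak a=l_t(x)(t\wh\cO_F\cap F)^{-1}$, and let $\mathfrak d$ be the different. Up to an overall sign depending on $\Psi$, we find that $\bG_\phi(k,\chi)$ is
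\[\sum_{\beta\in\mathfrak d^{-1}_+,\ p\nmid\beta}\ \sum_{\mathfrak a\mid\beta\mathfrak d}\phi(\mathfrak a)\langle\rN\mathfrak a\rangle^{\frac{k-s-1}2}\langle\rN(\beta\mathfrak d\mathfrak a^{-1})\rangle^{\frac{s-1}2}q^{\Tr\beta}.\]
This is the series $\bG_\phi(k,s+1)$ of \cite{HY}. For general $N$ satisfying \eqref{Splt}, our functions $\I_{\Sigma_\ell}$ for $\ell\mid N$ are those of \cite[Definition 3.2]{HY}.

Assume \eqref{Splt}, take $f$ to be the normalized newform, and let $\boldsymbol f$ be the Hida family through it. Near $k=2$ write, as in \cite{HY},
\[e\bG_\phi(k,\chi)=\mathcal L(k,\chi)\boldsymbol f_k+\boldsymbol g_k,\]
with $\boldsymbol g$ in the Hecke-stable complement of $\boldsymbol f$. On this complement $\ft$ is divisible by $k-2$, so $1_f\boldsymbol g$ vanishes to order at least two. Theorem A therefore says that $\mathcal L(2,\chi)=0$ and
\[\frac{\partial\mathcal L}{\partial k}(2,\chi)=\frac1{2\delta^\pm}\log_E(P_\phi+P_\phi^*)\,L_p(E,\chi).\]

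\subsection{Auxiliary primes}

\begin{prop}\label{P:primes}
There are non-zero $u,a\in\Z_p$ with the following property. For each $n\geq1$ there are an inert prime $\ell\nmid pNc$ with $a_\ell\equiv a\pmod{p^n}$ and a continuous homomorphism $\lambda:\cG_{c\ell}\to\cO_p/p^n$ whose restriction to $\cO_p^\x$ is $u\log$.
\end{prop}

\begin{proof}
Write $\epsilon=\epsilon_c$, let $\epsilon^{1/p^n}$ be its positive real root, and put $\zeta_n=e^{2\pi\ii/p^n}$. Let $L=F(\mu_{p^\infty})$. Define a homomorphism $\kappa:G_L\to\Z_p$ by
\[g(\epsilon^{1/p^n})=\zeta_n^{\kappa(g)}\epsilon^{1/p^n}.\]
It is not zero. Otherwise the real field $F(\epsilon^{1/p^n})$ would be abelian over $\Q$, hence totally real. This would force $\epsilon^{2/p^n}\in F$ for all $n$, which is absurd.

As $p$ is unramified in $F$, there is $\sigma\in G_\Q$ which is non-trivial on $F$ and inverts $\mu_{p^\infty}$. It also inverts $\epsilon$. Hence $\kappa(\sigma^{-1}g\sigma)=\kappa(g)$, and
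\[\kappa((\sigma g)^2)=\kappa(\sigma^2)+2\kappa(g)\qquad(g\in G_L).\]
We may thus assume that $u_0:=\kappa(\sigma^2)\neq0$.

The curve $E$ has multiplicative reduction at $p$, so it has no complex multiplication. By Serre's open image theorem \cite{Ser}, the closed commutator subgroup of $G_L$ acts on $T_pE$ through an open subgroup of $\SL_2(\Z_p)$. Such a subgroup spans $\Mat_2(\Q_p)$. Multiplying $\sigma$ by an element of the commutator subgroup does not change $u_0$, so we may also assume that $a:=\Tr(\sigma|T_pE)\neq0$.

By Chebotarev's theorem, the restriction of $\sigma$ to $F(E[p^n],\zeta_n,\epsilon^{1/p^n})$ is the Frobenius element of some prime $\mathfrak L$ above a prime $\ell\nmid pNc\Delta_F$. Then $\ell$ is inert, $\ell\equiv-1\pmod{p^n}$ and $a_\ell\equiv a\pmod{p^n}$. The rule
\[y^{(\ell^2-1)/p^n}\equiv\zeta_n^{\log_\ell y}\pmod{\mathfrak L}\]
defines a homomorphism $\log_\ell:(\cO_F/\ell)^\x/\F_\ell^\x\to\Z/p^n$ with $\log_\ell\epsilon=u_0$.

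The kernel of $\cG_{c\ell}\to\Cl(\cO_c)$ is the quotient of $\cO_p^\x\x(\cO_F/\ell)^\x/\F_\ell^\x$ by the closure of $\epsilon^\Z$. So
\[\lambda^0(v,y)=u_0\log v-\log\epsilon\cdot\log_\ell y\]
is a homomorphism from this kernel to $\cO_p/p^n$. With $h_c=\#\Cl(\cO_c)$, take $\lambda(t)=\lambda^0(t^{h_c})$ and $u=h_cu_0$.
\end{proof}

\section{Derivatives of the family and Stark-Heegner points}

\subsection{Stark-Heegner points}\label{SS:SH}
For $g\in\GL_2(\Z_p)$ and $\tau\in\cA$, the function $l_{g\tau}(gx)$ is a unit multiple of $l_\tau(x)$. So $\tau\mapsto l_\tau$ defines an equivariant map from $\Div\cA$ to the continuous functions $\X\to\cO_p^\x$ modulo constants. Divisors of degree zero give functions on $\bP$. Multiplicative integration thus yields
\[\pair{\mu^\pm}\cdot:\rH_1(\Gamma,\Div^0\cA)\to\cO_p^\x.\]
Let $\Phi_{\rm Tate}:F_p^\x\to E(F_p)$ be the Tate uniformization. Normalize $\log_E$ by $\log_E\circ\,\Phi_{\rm Tate}=\log$ on $\cO_p^\x$.

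Let $Z\in\rH_1(\Gamma,\Div\cA)$. Since $\fT$ kills $\rH_1(\Gamma,\Z)$, the class $\fT Z$ lifts to some $Y\in\rH_1(\Gamma,\Div^0\cA)$. Put
\[P^\pm(Z)=\Phi_{\rm Tate}(\pair{\mu^\pm}Y)\otimes D^{-1}\in E(F_p)\otimes\Q.\]
Two lifts differ by a class coming from $\rH_2(\Gamma,\Z)$. Such a class is killed by $\fT$, so it pairs with $\mu^\pm$ to a root of unity. Hence $P^\pm$ is well defined. It is the only homomorphism which satisfies $P^\pm\circ T(\ell)=a_\ell P^\pm$ for all $\ell\nmid pN$ and agrees with $\Phi_{\rm Tate}\pair{\mu^\pm}\cdot$ on classes coming from $\Div^0\cA$.

These two properties hold for the construction of Darmon \cite{Dar}. They also hold for its extension to Eichler orders by Greenberg \cite{Gre}, which was made unconditional in \cite{DG,LRV}. So in those cases the points $P^\pm([\gamma,\tau])$ are the usual Stark-Heegner points, normalized by $\mu^\pm$. When the square of an inert prime divides $N$, we take the above as their definition. For $\phi$ of parity $\pm$, put
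\[P_\phi=\sum_{[t]\in\Cl(\cO_c)}\phi(t)P^\pm([\gamma_t,\tau_t]),\qquad P_\phi^*=\sum_{[t]\in\Cl(\cO_c)}\phi(t)P^\pm([\gamma_t,\bar\tau_t]),\]
where the bar denotes conjugation in $F_p$. Since $\Phi_{\rm Tate}(\bar v)=a_p\mathrm{Frob}_p\Phi_{\rm Tate}(v)$, we have $P_\phi^*=a_p\mathrm{Frob}_p(P_\phi)$.

Let $\ell\nmid pNc$ be inert. In conductor $c\ell$ we use the embedding $b_0^{-1}\Psi b_0$ for some $b_0\in\Sigma(\ell)$. Let $P_{\phi,\ell}$ be the point attached to $\phi$ viewed as a character of $\Cl(\cO_{c\ell})$. We need the usual norm relation.

\begin{lm}\label{L:norm}
We have $P_{\phi,\ell}=a_\ell P_\phi$.
\end{lm}

\begin{proof}
The group $(\cO_F/\ell)^\x/\F_\ell^\x$ acts simply transitively, through $g_t^{-1}\Psi g_t$, on $\Sigma(\ell)/\Gamma\simeq\bP^1(\F_\ell)$. Its quotient by $\epsilon_c^\Z$ is the kernel of $\Cl(\cO_{c\ell})\to\Cl(\cO_c)$. So the classes above $[t]$ correspond to the elements $b\in\gamma_t^\Z\backslash\Sigma(\ell)/\Gamma$. The pair attached to $b$ is $((\gamma_t)_b,b^{-1}\tau_t)$. By \eqref{E:Hecke}, the sum of their homology classes is $T(\ell)[\gamma_t,\tau_t]$.
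\end{proof}

\subsection{The derivative in an arbitrary direction}

\begin{thm}\label{T:main}
There is a constant $C$, independent of $c$, $\phi$, $\chi$ and of the data below, with the following property. Let $\phi$ and $\chi$ be as in Theorem A. Let $n\geq1$ and $a,b\in\OO$, and let $\lambda:\cG_c\to\OO$ be a continuous function such that
\[\lambda(tv)\equiv\lambda(t)+a\log v+b\log\bar v\pmod{p^n}\qquad(t\in\cG_c,\ v\in\cO_p^\x).\]
Then
\[\Bigl\lVert1_f\,e\bG_c(\phi\lambda,\chi)-\bigl(a\log_EP_\phi+b\log_EP_\phi^*\bigr)\frac{L_p(E,\chi)}{\delta^\pm}f\Bigr\rVert\leq Cp^{-n}.\]
\end{thm}

\begin{proof}
We treat each term of \eqref{E:GTheta} separately. Fix $t$, and write $\gamma=\gamma_t$, $\tau=\tau_t$ and $h(x)=\lambda(t\,l_t(x))$. Put
\[J=a\log_EP^\pm([\gamma,\tau])+b\log_EP^\pm([\gamma,\bar\tau]).\]
Since the norm is ultrametric, it suffices to prove
\begin{equation}\label{E:goal}
\Bigl\lVert\ft^3\,\Theta(\gamma,h,\chi)-\frac2{\delta^\pm}L_p(E,\chi)\,Jf\Bigr\rVert\leq Cp^{-n}.
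\end{equation}

Put $A=\OO/p^n$, and consider the modules
\[A\subset M_0=C^\infty(\bP,A)\subset M=C^\infty(\X,A).\]
Let $\lambda_p:\cO_p^\x\to A$ be the homomorphism $v\mapsto a\log v+b\log\bar v$. The rule $\tau'\mapsto\lambda_p\circ l_{\tau'}$ defines an equivariant map $j:\Div\cA\to M/A$, which carries $\Div^0\cA$ into $M_0/A$. Let $Z=[\gamma,h]\in\rH_1(\Gamma,M)$. By hypothesis $h-\lambda_p\circ l_\tau$ is constant modulo $p^n$. So the image of $Z$ in $\rH_1(\Gamma,M/A)$ is $j_*[\gamma,\tau]$.

We now apply $\fT$ three times. First, let $Y\in\rH_1(\Gamma,\Div^0\cA)$ lift $\fT[\gamma,\tau]$. Second, $\fT$ kills $\rH_0(\Gamma,A)$, so $\fT j_*Y\in\rH_1(\Gamma,M_0/A)$ lifts to a class $Y'\in\rH_1(\Gamma,M_0)$. Third, $\fT^2Z-Y'$ vanishes in $\rH_1(\Gamma,M/A)$. It therefore comes from $\rH_1(\Gamma,A)=\rH_1(\Gamma,\Z)\otimes A$, which is killed by $\fT$. We obtain
\begin{equation}\label{E:key}
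\fT^3Z=\fT Y'\quad\text{in }\rH_1(\Gamma,M).
\end{equation}

By \eqref{E:Shapiro}, $Y'$ lifts to a class $\wt Y\in\rH_1(\Gamma,C^\infty(\bP,\OO))$. The definition of $P^\pm$ gives
\[\pair{\mu^\pm}{\wt Y}\equiv D\,\lambda_p(\pair{\mu^\pm}Y)\equiv D^2J\pmod{p^n}.\]
Again by \eqref{E:Shapiro}, the map of Theorem \ref{T:Theta} reduces to a Hecke-equivariant map $\rH_1(\Gamma,M)\to\cV^\circ/p^n$. This map sends $Z$ to $\Theta(\gamma,h,\chi)$, because $h$ is congruent modulo $p^n$ to a locally constant $\gamma$-invariant function. Applying it to \eqref{E:key} and using Proposition \ref{P:fpart}, we get
\[D^3\,\ft^3\,\Theta(\gamma,h,\chi)\equiv D\,\ft\,\Theta(\wt Y,\chi)=\frac{2D}{\delta^\pm}L_p(E,\chi)\pair{\mu^\pm}{\wt Y}f\pmod{p^n\cV^\circ}.\]
Division by $D^3$ gives \eqref{E:goal}. The constant depends only on $D$, $\delta^\pm$, $\norm f$ and the norm of the measure $L_p(E,\cdot)$.
\end{proof}

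\subsection{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem A]
At $k=2$ the functions $\phi(t\,l_t(\cdot))$ in \eqref{E:GTheta} are constant. The corresponding homology classes come from $\rH_1(\Gamma,\OO)$, which is killed by $\fT$. Hence $1_f\,e\bG_\phi(2,\chi)=0$ by Theorem \ref{T:Theta}.

The map $\varphi\mapsto e\bG_c(\varphi,\chi)$ is linear and bounded, so
\[\frac{\partial\,e\bG_\phi}{\partial k}(2,\chi)=\frac12\,e\bG_c(\phi\log\nu,\chi).\]
We have $\log\nu(v)=\log v+\log\bar v$ for $v\in\cO_p^\x$. Thus Theorem \ref{T:main} applies to $\lambda=\log\nu$, with $a=b=1$, for every $n$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $u$, $\ell_n$ and $\lambda_n$ from Proposition \ref{P:primes}, and lift $\lambda_n$ to any continuous $\OO$-valued function. Apply Theorem \ref{T:main} in conductor $c\ell_n$, with $a=u$ and $b=0$. By Lemma \ref{L:norm},
\[\Bigl\lVert1_f\,e\bG_{c\ell_n}(\phi\lambda_n,\chi)-u\,a_{\ell_n}\log_EP_\phi\cdot\frac{L_p(E,\chi)}{\delta^\pm}f\Bigr\rVert\leq Cp^{-n}.\]
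The constant $C$ does not depend on the conductor, and $u\,a_{\ell_n}$ has a non-zero limit. The theorem follows.
\end{proof}

\end{document}
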